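\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Main Setting}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\cg}{cov.gon}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\LG}{LG}

\title{Covering gonality of very general hypersurfaces in rational homogeneous varieties}
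\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the covering gonality of a very general hypersurface of large multidegree in any rational homogeneous variety. In Picard number one, it equals the degree minus a constant that depends only on the dimension of the family of planes through a point. The exceptions are the Lagrangian Grassmannians, the adjoint variety of $G_2$, and the five-dimensional quadric, for which we also find the exact value.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{covering gonality} $\cg(X)$ of a complex projective variety $X$ is the least integer $\delta$ such that a general point of $X$ lies on an integral curve whose normalization has a map of degree $\delta$ to $\P^1$. It equals $1$ exactly when $X$ is uniruled. It is at most the \emph{degree of irrationality} $\irr(X)$, the least degree of a dominant rational map $X\dashrightarrow\P^{\dim X}$. This paper computes the covering gonality of very general hypersurfaces of large degree in all rational homogeneous varieties.

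The question goes back to Noether's theorem that a smooth plane curve of degree $d$ has gonality $d-1$. Lopez and Pirola \cite{LP95} found the value $d-2$ for smooth surfaces in $\P^3$. Bastianelli, De Poi, Ein, Lazarsfeld, and Ullery \cite{BDELU17} bounded the covering gonality from below by the positivity of the canonical bundle, and showed that a very general $X\subset\P^{n+1}$ of degree $d\ge 2n+1$ has $\irr(X)=d-1$. For $d\ge 2n+2$, Bastianelli, Ciliberto, Flamini, and Supino \cite{BCFS19} proved that
\[
d-\left\lfloor\frac{\sqrt{16n+9}-1}{2}\right\rfloor\le\cg(X)\le d-\left\lfloor\frac{\sqrt{16n+1}-1}{2}\right\rfloor .
\]

Less is known in other ambient varieties. Stapleton and Ullery \cite{SU20} computed the degree of irrationality of very general hypersurfaces of large degree in several Fano varieties, including quadrics, Grassmannians, and products of projective spaces. Chen, Church, and Zhao \cite{CCZ24} gave asymptotically sharp bounds for the covering gonality of complete intersections of large multidegree. For a hypersurface of degree $d$ in $G(k,n)$, the results of \cite{BDELU17,SU20} place the covering gonality between $d-n+2$ and $d$. To our knowledge, its exact value has remained open even for Grassmannians and quadrics.

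We use the following notation throughout.

\begin{setting}\label{setting}
Let $A=G/P$ be a rational homogeneous variety of dimension $D\ge3$.
\begin{itemize}
\item Let $H_1,\dots,H_\rho$ be the primitive generators of the nef cone, and embed $A$ by $H=\sum H_i$. Write $-K_A=\sum a_iH_i$.
\item Let $A_i$ be a fiber of the morphism defined by $\sum_{j\ne i}H_j$. It is a rational homogeneous variety of Picard number one. If $\rho=1$, then $A_1=A$.
\item Let $X$ be a very general member of $|L|$, where $L=\sum d_iH_i$ and $d_i\ge3D$ for all $i$.
\end{itemize}
\end{setting}

In Picard number one, the only varieties $A$ without planes are the Lagrangian Grassmannians $\LG(n,2n)$, which include $\P^1$ and the quadric $Q^3$, and the adjoint variety $G_2/P_2$. We set
\[
h(\LG(n,2n))=\lfloor\sqrt{2n-2}\rfloor,\qquad h(G_2/P_2)=1,\qquad h(Q^5)=3 .
\]
For every other $A$ of Picard number one, let $\lambda$ be the dimension of the variety of planes in $A$ through a given point, and set
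\[
h(A)=\max\left\{h:\binom{h+1}{2}\le\lambda+2\right\}=\left\lfloor\frac{\sqrt{8\lambda+17}-1}{2}\right\rfloor .
\]

\begin{theorem}\label{main}
In Main Setting~\ref{setting},
\[
\cg(X)=\min_{1\le i\le\rho}\bigl(d_i-h(A_i)\bigr).
\]
\end{theorem}

In most cases the minimum is attained by plane sections of $X$ with a point of multiplicity $h(A_i)$. In Lagrangian Grassmannians, quadric cones take the place of planes. In $Q^5$, plane sections would give $d-2$, but cones over singular quartic curves give $d-3$. For $A=\P^{n+1}$ and $d\ge3n+3$, the theorem gives the upper bound of \cite{BCFS19} in every dimension. We have not tried to optimize the hypothesis $d_i\ge3D$.

Here are some special cases. More are listed in Section~\ref{sec5}.

\begin{theorem}\label{examples}
Let $X\subset A$ be a very general hypersurface of degree $d\ge3\dim A$.
\begin{enumerate}
\item \textbf{Grassmannians.} If $A=G(k,n)$ with $2\le k\le n/2$, then
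\[\cg(X)=d-\left\lfloor\frac{\sqrt{16n-8k-23}-1}{2}\right\rfloor.\]
\item \textbf{Quadrics.} If $A=Q^n$ with $n\ge3$ and $n\ne5$, then
\[\cg(X)=d-\left\lfloor\frac{\sqrt{16n-39}-1}{2}\right\rfloor.\]
If $n=5$, then $\cg(X)=d-3$.
\item \textbf{Lagrangian Grassmannians.} If $A=\LG(n,2n)$ with $n\ge2$, then
\[\cg(X)=d-\lfloor\sqrt{2n-2}\rfloor.\]
\end{enumerate}
\end{theorem}

As in \cite{LP95,BCFS19}, we first reduce the problem to one about rational curves of lines having high contact with $X$ at a point. These lines form a complete intersection in the variety of all lines through the point. The main step is a codimension bound for the locus swept out by rational curves in the universal such complete intersection (Theorem~\ref{codim}). It uses the variational method of Clemens \cite{Cle86,Cle03}, Ein \cite{Ein88}, and Voisin \cite{Voi96,Voi98}. It also uses the scrolls of Coskun and Riedl \cite{CR19,CR23}, in the form given to them for several factors by Yeong \cite{Yeo25} and Mioranci \cite{Mio26}.

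\subsection*{Organization of the paper}
Section~\ref{sec2} recalls the geometry of lines in $A$ and carries out the reduction. Section~\ref{sec3} proves the codimension bounds, which give the lower bound in Theorem~\ref{main}. Section~\ref{sec4} constructs the curves that attain it. Section~\ref{sec5} evaluates $h(A)$ in examples.

\section{Preliminaries}\label{sec2}

\subsection{Lines in homogeneous varieties}

A rational homogeneous variety embedded by a complete linear system is projectively normal and cut out by quadrics \cite{Ram87}. A line $\ell\subset A$ has \emph{type $i$} if $H_i\cdot\ell=1$, and it then lies in a fiber $A_i$. Its normal bundle is a globally generated subbundle of a sum of copies of $\cO(1)$, so it is $\cO(1)^{a_i-2}\oplus\cO^{D-a_i+1}$. The lines of type $i$ through a point $p$ thus form a smooth variety $\cC_i\subset\P(T_pA)$ of dimension $a_i-2$. In particular, $a_i\le D+1$.

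In Picard number one we write $\cC$ for this variety, which is known explicitly. We take $G$ to cover $\operatorname{Aut}^0(A)$ and number the simple roots as in Bourbaki.

\begin{proposition}[\cite{LM03,HM04,HM05}]\label{vmrt}
Let $A\ne\P^1$ have Picard number one.
\begin{enumerate}
\item Suppose $A$ corresponds to a long root, as every irreducible Hermitian symmetric space does. Then $G$ is transitive on pointed lines, and the stabilizer of a line induces all its automorphisms. The variety $\cC$ is a Segre product of minimally embedded irreducible Hermitian symmetric spaces, except that it is
\[
v_2(\P^{n-1}),\qquad\P^{n-2}\times v_2(\P^1),\qquad\P^1\times v_2(\P^2),\qquad v_3(\P^1)
\]
for $\LG(n,2n)$, $\OG(n-1,2n+1)$, $F_4/P_2$, $G_2/P_2$, respectively.
\item Otherwise, a connected linear group acts on $\cC$ with one open orbit and one closed orbit $\cC_0$, and one of the following holds.
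\begin{enumerate}
\item $A$ is the symplectic Grassmannian $\SG(k,2n)$ with $1<k<n$. For vector spaces $E,E'$ of dimensions $k$ and $2n-2k$,
\[
\cC=\{([w],[u])\in\P(E\oplus E')\times\P(E):w\in\C u\oplus E'\}
\]
in the Segre embedding, and $\cC_0=\P(E')\times\P(E)$.
\item $A=F_4/P_3$. Then $\cC$ is a divisor of class $2\xi-3\phi$ in the scroll $\P(\cO(1)^3\oplus\cO(2)^3)$ over $\P^1$, where $\xi$ is the hyperplane class and $\phi$ is a fiber, and $\cC_0=\P^2\times\P^1$.
\item $A=F_4/P_4$. Then $\cC$ is a smooth hyperplane section of the spinor tenfold, and $\cC_0=Q^6$.
\end{enumerate}
\end{enumerate}
\end{proposition}

Planes in $A$ through $p$ correspond to lines $R\subset\cC$. If $H^1(N_{R/\cC})=0$, the Fano scheme of $\cC$ is smooth at $R$ of dimension
\begin{equation}\label{dimlines}
\dim\cC-K_{\cC}\cdot R-3 .
\end{equation}
This applies to every line that meets the open orbit, because such a line is free.

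In case (a), $\cC$ is the blowup of $\P(E\oplus E')$ along $\P(E')$, and we take the group to be the stabilizer of $E'$ in $\operatorname{GL}(E\oplus E')$. If $B_1,B_2$ are the hyperplane classes of the two factors, then
\begin{equation}\label{KSG}
\cC_0\sim B_1-B_2,\qquad -K_{\cC}=(2n-2k+1)B_1+(k-1)B_2 .
\end{equation}
There are two families of lines. Both are unobstructed, since $\cC_0$ is homogeneous and $\cC_0\cdot R\ge-1$. In case (b), $K_\cC=-4\xi+4\phi$, and the free lines form a family of dimension $6$. In case (c), $\cC$ has dimension $9$ and index $7$, and the free lines form a family of dimension $13$. The lines in $\cC_0$ depend on only $3$ and $9$ parameters in these two cases, so $\lambda=6$ and $\lambda=13$. Hence, whenever $A$ contains planes, the Fano scheme of $\cC$ has a generically smooth component of dimension $\lambda$.

\subsection{Kernel bundles and curves of small gonality}

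If a space of sections $U$ generates a line bundle $B$, its \emph{kernel bundle} is the kernel of $U\otimes\cO\to B$. The next lemma is the section domination of \cite{CR23} in the case that we need.

\begin{lemma}\label{domination}
Let $U_t$ generate $B_t$ with kernel bundle $M_t$, for $1\le t\le q$. Let $W$ be the image of $\bigotimes\Sym^{k_t}U_t$ in $H^0(\sum k_tB_t)$, where $k_t\ge1$, and let $M$ be its kernel bundle. Then $M$ is the sum of the images of the maps $M_t\to M$, $u\mapsto ug$, where $g$ runs over the products of complementary multidegree.
\end{lemma}

\begin{proof}
Given a point, choose a basis of each $U_t$ with only one element that does not vanish there. All monomials in these bases but one have a factor that vanishes at the point.
\end{proof}

A finite set satisfies the \emph{Cayley--Bacharach condition} for a linear system if every member containing all but one of its points contains the last one too.

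\begin{lemma}[{\cite[Lemma 2.4]{BCD14}}]\label{CB}
If $\delta$ distinct points of a projective space satisfy the Cayley--Bacharach condition for $|\cO(m)|$, with $m\ge1$, then $\delta\ge m+2$. If also $\delta\le2m+1$, the points are collinear.
\end{lemma}

A general fiber of a map from a smooth curve $C$ to $\P^1$ satisfies this condition for $|K_C|$, because the trace of a holomorphic $1$-form is zero. It therefore satisfies it for $|B|$ whenever $K_C-B$ is effective.

\begin{lemma}[{\textit{cf.} \cite{Ein88,Voi96,BDELU17}}]\label{nosmall}
Every integral curve in $X$ has gonality greater than $D$. In particular, $X$ contains no lines.
\end{lemma}

\begin{proof}
Let $C$ be the normalization of the curve and $N$ the normal sheaf of $C\to X$. Since $X$ is very general, $N$ is a quotient of the pullback of the kernel bundle of $H^0(L)$; see \cite[Proposition 2.1]{CR23} and \cite[Section 2]{Mio26}. The kernel bundle of $H^0(H_i)$ is a pullback of $\Omega(1)$ from a projective space, so its twist by $H$ is globally generated. By Lemma~\ref{domination}, $N\otimes H$ is globally generated. Taking determinants shows that $K_C-K_X+(D-2)H$ is effective. Since $d_i-a_i-(D-2)\ge D+1$, so is $K_C-(D+1)H$. Now apply Lemma~\ref{CB}.
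\end{proof}

\subsection{Reduction to cones}

The argument in this subsection follows \cite{LP95,BCFS19}.

\begin{lemma}\label{cone}
Let $C$ be the normalization of a general member of a covering family of curves on $X$, and let $C\to\P^1$ have degree $\delta\le\min d_i$. Then its general fiber $C_\tau$ lies on a line $\ell_\tau\subset A$, say of type $i$. If $h=d_i-\delta$ is positive, there is a point $p$, independent of $\tau$, such that $X|_{\ell_\tau}=C_\tau+hp$.
\end{lemma}

\begin{proof}
The normal sheaf of $C\to X$ is generically globally generated, so $K_C-K_X$ is effective. Thus $C_\tau$ satisfies the Cayley--Bacharach condition for $|K_A+L|$, and hence for $|mH|$ with $m=\min d_i-D-1$. Since $\delta\le2m+1$, it lies on a line $\ell_\tau$. This line has at least three points on $A$, so it is contained in $A$. The sections of $K_A+L$ restrict onto $H^0(\ell_\tau,\cO(d_i-a_i))$, which forces $\delta\ge d_i-a_i+2$. Hence $h\le a_i-2<D$.

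The lines $\ell_\tau$ form a ruled surface over $\P^1$, on which the divisors $X|_{\ell_\tau}-C_\tau$ sweep out a curve of relative degree $h$. Each component of this curve has gonality at most $h$, so it maps to a point of $X$ by Lemma~\ref{nosmall}. The lines $\ell_\tau$ move, so they have at most one common point.
\end{proof}

For a smooth variety $Y\subset\P(T)$, let $W_n$ be the image of $\Sym^nT^*$ in $H^0(Y,\cO(n))$. Given degrees $n_1,\dots,n_s$, put
\[
W=\bigoplus_jW_{n_j},\qquad\cV=\{(F,y)\in W\times Y:F_1(y)=\dots=F_s(y)=0\}.
\]
We call an irreducible closed subvariety of $\cV$ \emph{swept} if its general point lies on a complete rational curve contained in it. The equations $F$ are constant along such a curve. The union of all complete rational curves in $\cV$ is contained in countably many swept subvarieties.

\begin{definition}
The variety $Y$ has \emph{property $R_h$} if, for the degrees $1,2,\dots,h-1$, every swept subvariety of $\cV$ has dimension less than $\dim W$. Equivalently, its codimension is greater than $\dim Y-h+1$.
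\end{definition}

\begin{proposition}\label{reduction}
Let $0\le h_i\le D$, and suppose that $\cC_i$ has property $R_{h_i+1}$ for every $i$. Then $\cg(X)\ge\min(d_i-h_i)$.
\end{proposition}

\begin{proof}
Fix $i$ and $p\in A$, and put $h=h_i+1$. In an affine chart centered at $p$, a linear projection to $T_pA$ gives local coordinates on $A$ that are linear on every line through $p$. Trivialize $L$ near $p$, and expand a section $F$ vanishing at $p$ as $F_1+F_2+\cdots$, with $F_j$ homogeneous of degree $j$. A line $\ell\in\cC_i$ has contact at least $h$ with $\{F=0\}$ at $p$ exactly when $F_1,\dots,F_{h-1}$ vanish at $\ell$. The linear map $H^0(L\otimes\fm_p)\to W$ given by these terms is surjective, since $L$ separates jets of order $3D$.

Consider the pairs $(F,\ell)$ such that $\ell$ lies on a rational curve of lines, all having contact at least $h$ at $p$. By property $R_h$, they lie in countably many varieties of dimension less than $h^0(L)-1$. Now let $p$ vary using $G$, discard the pairs with $F|_\ell=0$, and mark one of the finitely many zeros $x$ of $F|_\ell$. The resulting pairs $(F,x)$ lie in countably many varieties of dimension less than $h^0(L)+D-1$, which is the dimension of the universal hypersurface. So a very general point of $X$ lies on no such line, for any $i$.

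By Lemma~\ref{cone}, a covering family of gonality less than $\min(d_i-h_i)$ would give such a line through a general point of $X$.
\end{proof}

\section{Rational curves in universal complete intersections}\label{sec3}

In this section, $Y$ is a smooth projective variety on which a connected group $\Gamma$ acts with a dense orbit. Let $B_1,\dots,B_q$ be linearized line bundles, generated by $\Gamma$-stable spaces of sections $U_t$ with kernel bundles $M_t$. We assume that $Y$ is embedded by the image of $\bigotimes\Sym^{m_t}U_t$, with $m_t\ge1$, so that $\cO_Y(1)=\sum m_tB_t$.

Fix degrees $n_1,\dots,n_s$ with sum $\sigma$. The projection $\pi\colon\cV\to Y$ makes $\cV$ the total space of a vector bundle $M$, the sum of the kernel bundles of the $W_{n_j}$. Hence $K_\cV=\pi^*K_Y(\sigma)$. When $-K_Y=\sum\iota_tB_t$, we write
\[
K_Y(\sigma)=\sum\kappa_tB_t,\qquad\kappa_t=\sigma m_t-\iota_t .
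\]

Let $\cZ\subset\cV$ be a swept subvariety of codimension $c$. To bound $c$ from below, we may enlarge $\cZ$ so that it is stable under $\Gamma$ and under scaling each equation separately. We assume that it then dominates $Y$, which is automatic if $Y$ is homogeneous.

Take a general member of a covering family of complete rational curves on a resolution $\widetilde\cZ$ of $\cZ$. It is free; see \cite[II.3]{Kol96}. Let $f\colon\P^1\to\cV$ be the induced map, and write $f^*$ also for pullback from $Y$. Put $e_t=\deg f^*B_t$, and number the $B_t$ so that $e=e_1$ is the largest. Let $N$ be the quotient of $f^*T_\cV$ by the saturation of the image of $T_{\widetilde\cZ}$. It is a vector bundle of rank $c$ on $\P^1$.

\begin{lemma}\label{normal}
The natural map $f^*M\to N$ is generically surjective, and
\[
\deg f^*K_Y(\sigma)+2\le-\deg N\le ce .
\]
In particular, $c\ge\kappa_1+1$ if all $\kappa_t\ge0$.
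\end{lemma}

\begin{proof}
The map $\cZ\to Y$ is smooth at a general point $(F,y)$, so the fiber of $N$ there is $M_y/T_F\cZ_y$. This proves the first claim. The bundle $T_{\widetilde\cZ}$ has degree at least $2$ on a free curve, which gives the left inequality. Each $f^*M_t$ is a subbundle of a trivial bundle and has degree $-e_t$, so its summands have degrees between $-e_t$ and $0$. By Lemma~\ref{domination}, every summand of $N$ receives a nonzero map from one of them. It therefore has degree at least $-e$.
\end{proof}

When the last bound is an equality, the curve lies on a scroll of small degree, as in \cite{CR19,CR23}.

\begin{lemma}\label{scroll}
Suppose that all $\kappa_t\ge1$ and that $c=\kappa_1+1$. Then $f^*M_1$ has a quotient line bundle $\cQ$ of degree $\eta-e$, with $\eta\ge0$, such that the following hold.
\begin{enumerate}
\item We have $c\eta+\sum_{t>1}\kappa_te_t\le e-2$.
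\item Every map $f^*M_1\to N$ factors through $\cQ$, and every map $f^*M_t\to N$ with $t>1$ is zero.
\item For $\tau\in\P^1$, let $y_\tau=\pi f(\tau)$. Let $\ell_\tau\subset\prod\P(U_t^*)$ be the line through $y_\tau$ cut out by the fibers at $\tau$ of $\ker(f^*M_1\to\cQ)$ and of the $f^*M_t$ with $t>1$. Suppose that a form of multidegree $(k_1,\dots,k_q)$ is nonzero on the general $\ell_\tau$ and vanishes on it to order at least $\mu$ at $y_\tau$. Then
\[
\mu e\le k_1\eta+\sum_{t>1}k_te_t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=\bigoplus_{i=1}^c\cO(\eta_i-e)$, with $\eta_i\ge0$. By Lemma~\ref{normal},
\begin{equation}\label{sum}
\sum_i\eta_i+\sum_{t>1}\kappa_te_t\le e-2 .
\end{equation}
So $\eta_i-e<-e_t$ for $t>1$, and $\Hom(f^*M_t,N)=0$ for these $t$.

Let $\cQ=\cO(\eta-e)$ be a summand of $f^*M_1$ of least degree. The other summands have degree at least $-\eta$. Every summand of $N$ receives a nonzero map from $f^*M_1$, so $\eta_i\ge\eta$ for all $i$. This gives (1). If $\cO(\eta_i-e)$ received a nonzero map from a summand other than $\cQ$, we would have $\eta_i\ge e-\eta$. Since $c\ge2$, the $\eta_i$ would then add up to at least $e$, contradicting \eqref{sum}. This gives (2).

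For (3), let $S$ be the quotient of $U_1\otimes\cO$ by $\ker(f^*M_1\to\cQ)$. It is a globally generated extension of $f^*B_1$ by $\cQ$, of degree $\eta$, so its summands have degree at most $\eta$. The form gives a nonzero section of
\[
\cQ^{\mu}\otimes\Sym^{k_1-\mu}S\otimes\cO\Bigl(\sum_{t>1}k_te_t\Bigr).
\]
Therefore $\mu(\eta-e)+(k_1-\mu)\eta+\sum_{t>1}k_te_t\ge0$.
\end{proof}

The next theorem improves Lemma~\ref{normal} by one, and this is what an exact formula requires. The idea of attaching a line to each point of $\cZ$ and showing that it has maximal contact is due to Voisin \cite{Voi98}. See also \cite{Cle03,CR04}, and \cite{BP26,KS26} for complete intersections in projective space and hypersurfaces in homogeneous spaces. We obtain the contact from the codimension of a determinantal locus, an argument that allows equations of degree one and two.

\begin{theorem}\label{codim}
Let $Y=\prod Y_t$ be a product of irreducible Hermitian symmetric spaces, let $B_t$ be the ample generator on $Y_t$, and let $U_t=H^0(B_t)$. Assume that $\kappa_t\ge1$ for all $t$. If there is more than one factor, assume also that $\kappa_t\ge m_t$ for all $t$. Then every swept subvariety of $\cV$ has codimension at least $\min\kappa_t+2$.
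\end{theorem}

\begin{proof}
Let $\Gamma$ be the simply connected cover of $\operatorname{Aut}^0(Y)$. Suppose that $c\le\min\kappa_t+1$. By Lemma~\ref{normal}, $c=\kappa_1+1\ge2$, so Lemma~\ref{scroll} applies.

\textbf{Step 1.} We attach a line to each smooth point of $\cZ$. As in \cite{Mio26}, we use that $Y_1$ is cut out by quadrics. If one of them did not vanish on $\ell_\tau$, Lemma~\ref{scroll}(3) would give $e\le2\eta$, contradicting Lemma~\ref{scroll}(1). Hence $\ell_\tau\subset Y$.

Fix $y\in Y$. Let $\mathcal B$ be the variety of lines through $y$ in the direction of $Y_1$. It has dimension $r=\iota_1-2$ and is homogeneous under the stabilizer $\Gamma_y$. For $\ell\in\mathcal B$, consider the surjection
\[
\res\colon M_y\longrightarrow\Lambda=\bigoplus_jH^0\bigl(\ell,\cO(n_jm_1)(-y)\bigr),\qquad\dim\Lambda=\sigma m_1 .
\]
Its kernel $I_\ell$ is spanned by the products $ug$ in which $u$ belongs to some $U_t$ and vanishes on $\ell$. In particular, $I_\ell+I_{\ell'}=M_y$ for $\ell\ne\ell'$.

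Let $Z$ be the smooth locus of $\cZ_y$. It is irreducible because $\Gamma_y$ is connected. By Lemma~\ref{scroll}(2), the tangent space $T_FZ$ at a general $F$ contains $I_\ell$ for some $\ell\in\mathcal B$. As $\mathcal B$ is complete, this holds for every $F\in Z$. The line is unique because $c>0$. We obtain a $\Gamma_y$-equivariant morphism $Z\to\mathcal B$, which is smooth by homogeneity. Its fiber $Z_\ell$ has codimension $c+r$ in $M_y$. It is irreducible because the parabolic group $\Gamma_{y,\ell}$ is connected.

\textbf{Step 2.} Let $\Sigma\subset\Lambda$ be the closure of $\res(Z_\ell)$. We claim that $\dim\Sigma=1$.

Choose $\xi_1,\dots,\xi_r\in\operatorname{Lie}\Gamma_y$ spanning a complement of $\operatorname{Lie}\Gamma_{y,\ell}$. For $F\in Z_\ell$ we have
\[
T_FZ=T_FZ_\ell+\langle\xi_1F,\dots,\xi_rF\rangle .
\]
Fix a general $\varphi\in\Sigma$. For $F$ in the affine space $\res^{-1}(\varphi)$, let
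\[
\theta_F\colon\C^r\longrightarrow\Lambda/T_\varphi\Sigma
\]
send the $i$th basis vector to $\res(\xi_iF)$. Let $F$ be a general point of $Z_\ell\cap\res^{-1}(\varphi)$. Then $\res(T_FZ_\ell)=T_\varphi\Sigma$ by generic smoothness, and $\res(T_FZ)$ has codimension $c$ because $T_FZ\supset I_\ell$. So $\theta_F$ has a cokernel of dimension $c$, and a kernel of dimension
\[
k=c+r-(\dim\Lambda-\dim\Sigma)\ge0 .
\]
This number $k$ is also the codimension of $Z_\ell\cap\res^{-1}(\varphi)$ in $\res^{-1}(\varphi)$.

Next, the affine map $F\mapsto\theta_F$ from $\res^{-1}(\varphi)$ to $\Hom(\C^r,\Lambda/T_\varphi\Sigma)$ is surjective. To see this, let $w$ be a nonzero linear form on $\ell$ vanishing at $y$. If $u\in U_1$ vanishes on $\ell$, then $(\xi_iu)|_\ell$ is a multiple of $w$. No nonzero combination of the $\xi_i$ preserves $\ell$, so there are such forms $u_1,\dots,u_r$ with $(\xi_iu_{i'})|_\ell=\delta_{ii'}w$. Adding $u_ig$ to $F_j$ changes $\res(\xi_iF)$ by $wg|_\ell$, which can be any element of the $j$th summand of $\Lambda$. It leaves $\res(\xi_{i'}F)$ unchanged for $i'\ne i$.

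The linear maps with a kernel of dimension $k$ and a cokernel of dimension $c$ form a locus of codimension $kc$. It follows that $kc\le k$. Since $c\ge2$, we get $k=0$, and so
\[
\dim\Sigma=\sigma m_1-r-c=\kappa_1+2-c=1 .
\]

\textbf{Step 3.} The irreducible curve $\Sigma$ is stable under scaling each summand of $\Lambda$. It is therefore a one-dimensional subspace of a single summand, say the $j$th. It is also stable under the automorphisms of $\ell$ that fix $y$, so it is spanned by $w^{n_jm_1}$. Thus, for general $\tau$, the form $F_j$ is nonzero on $\ell_\tau$ and vanishes to order $n_jm_1$ at $y_\tau$. By parts (3) and (1) of Lemma~\ref{scroll},
\[
e-\eta\le m_1(e-\eta)\le\sum_{t>1}m_te_t\le\sum_{t>1}\kappa_te_t\le e-2-c\eta ,
\]
which is impossible.
\end{proof}

One case with $\kappa_1=0$ needs a direct argument.

\begin{lemma}\label{threefold}
A smooth three-dimensional rational normal scroll $Y$ has property $R_3$.
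\end{lemma}

\begin{proof}
Suppose that a swept subvariety has codimension at most one. The linear forms $F_1$ that vanish on a plane of the ruling form a subset of codimension at least two in $W_1$. Its preimage in $\cV$ also has codimension at least two. Any other $F_1$ cuts out a smooth rational normal surface scroll $S$ of degree $\deg Y\ge3$. So for some such $S$, the members of $|\cO_S(2)|$ with a rational component form a subset of codimension at most one.

These curves have arithmetic genus $\deg S-1\ge2$, and each member of a general pencil is smooth or has a single node. A reducible member would consist of two smooth curves meeting once. They cannot be a fiber and a bisection, which meet twice. They cannot be two sections either, since the arithmetic genus would then be $0$. So every member of the pencil is integral of positive geometric genus, a contradiction.
\end{proof}

\begin{theorem}\label{propertyR}
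If $A$ has Picard number one, then $\cC$ has property $R_h$ for $h=h(A)+1$.
\end{theorem}

\begin{proof}
If $A=\P^1$, then $\cC$ is a point and there is nothing to prove. So $h\ge2$. Put $\sigma=\binom h2$, and suppose that $\cZ$ is swept of dimension at least $\dim W$. After we make it invariant, it dominates an orbit closure $Y$, which is $\cC$ or $\cC_0$. Restricting the equations to $Y$ gives a swept subvariety for $Y$, again denoted by $\cZ$, of codimension
\[
c\le v:=\dim Y-h+1 .
\]
If $v=0$, then $\cZ=\cV$ is generically finite over $W$, so it is not swept. Hence $v\ge1$. This already settles $Q^5$ and $G_2/P_2$, which we now exclude.

If $A$ contains planes, then $\lambda\le\binom{h+1}2-3$ by the choice of $h$. So a family of lines in $Y$ of dimension $\dim Y+\iota-3$ gives
\begin{equation}\label{kappa}
\sigma-\iota\ge v-1 .
\end{equation}

\textbf{Case 1.} Suppose that $Y$ is homogeneous, and so is a product of Hermitian symmetric spaces. By \eqref{kappa}, $\kappa_t\ge v-1$ whenever $m_t=1$. If $A=\LG(n,2n)$, then $h^2\ge2n-1$, and the single factor has $\kappa_1=h^2-h-n\ge n-h-1=v-1$. Otherwise, a factor with $m_t=2$ has $\iota_t\le3$ and comes with another factor, to which \eqref{kappa} applies. Then $\sigma\ge v+1$, so $\sigma\ge3$ and $\kappa_t\ge\sigma\ge\max(3,v)$.

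If $v\ge2$, Theorem~\ref{codim} gives $c\ge v+1$, a contradiction. If $v=1$, then $\dim Y=h$, and Lemma~\ref{normal} gives $\kappa_1=0$. Thus $m_1\binom h2=\iota_1\le h+1$, and $h\le3$. If $h=2$, then $Y=v_2(\P^1)\times\P^1$, whose second factor violates \eqref{kappa}. If $h=3$, then $m_1=1$ and $\iota_1=3$. So $Y$ is either $Q^3$, which occurs only for $A=Q^5$, or one of the scrolls $\P^2\times\P^1$ and $\P^2\times v_2(\P^1)$. These are excluded by Lemma~\ref{threefold}.

\textbf{Case 2.} Suppose that $Y=\cC$ and that $A$ is $F_4/P_3$ or $F_4/P_4$. We use Lemma~\ref{normal} with the single bundle $B_1=\cO_Y(1)$. For $F_4/P_3$ we have $h=4$, $v=2$, and $K_Y(\sigma)=2\xi+4\phi$, so $c\ge3$. For $F_4/P_4$ we have $h=6$, $v=4$, and $K_Y(\sigma)=\cO_Y(8)$, so $c\ge9$. Both contradict $c\le v$.

\textbf{Case 3.} Suppose that $Y=\cC$ and $A=\SG(k,2n)$, and take $B_1,B_2$ as in \eqref{KSG}. The curve $\pi f$ is not contained in $\cC_0$, so $e_1\ge e_2$. By \eqref{dimlines} and \eqref{kappa}, both $\kappa_1$ and $\kappa_2$ are at least $v-1$. Lemma~\ref{normal} then gives $c=v=\kappa_1+1$. Combining this with $v=2n-k-h$, we find
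\begin{equation}\label{numerics}
2v=\sigma-h+k,\qquad\kappa_2=(h-1)^2-2v .
\end{equation}

First let $k=2$. If $v=1$, then $h=3$ and $Y$ is a three-dimensional scroll, so Lemma~\ref{threefold} applies. Let $v\ge2$. The variety $Y$ is a hyperplane section of $\P^{2n-3}\times\P^1$ whose equation has a dense orbit under $\operatorname{GL}_{2n-2}\times\operatorname{GL}_2$. Lift the equations in all possible ways to $\P^{2n-3}\times\P^1$ and translate by this group. This turns $\cZ$ into a swept subvariety of codimension $c$ for $\P^{2n-3}\times\P^1$ and the degrees $1,1,2,\dots,h-1$. The numbers $\kappa_t$ are unchanged, so Theorem~\ref{codim} gives $c\ge v+1$, a contradiction.

Now let $k\ge3$. By \eqref{numerics}, $2v\ge\sigma-h+3>2h-4$, so $v\ge h-1$. The inequality $\kappa_2\ge v-1$ then gives $(h-1)^2\ge3h-4$, so $h\ge4$. We also have $\kappa_2\ge h-1$: this follows from $\kappa_2\ge v-1$ if $v\ge h$, and from \eqref{numerics} if $v=h-1$.

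Apply Lemma~\ref{scroll}. The inclusion $E^*\subset(E\oplus E')^*$ gives a map $f^*M_2\to f^*M_1$. Its composite with the projection to $\cQ$ is zero, because $\deg\cQ<-e_2$. Hence $\ell_\tau$ lies in a fiber of $\cC\to\P(E)$. If some $F_j$ were nonzero on the general $\ell_\tau$, we would have
\[
e\le(h-1)(\eta+e_2)\le c\eta+\kappa_2e_2\le e-2 .
\]
So for general $(F,y)\in\cZ$, all the equations vanish on a line through $y$ in the fiber $\P^{2n-2k}$. These lines depend on $\iota_1-2$ parameters, and each imposes $\sigma$ conditions on $M_y$. Therefore $c\ge\kappa_1+2$, a contradiction.
\end{proof}

\section{Cones of lines with high contact}\label{sec4}

We now construct the covering curves. Up to Theorem~\ref{existence}, the variety $A$ has Picard number one and dimension at least two, and $d\ge3\dim A$. We fix $x\in A$ and let $F$ be a general section of $\cO_A(d)$ vanishing at $x$. An \emph{$h$-cone} is a surface in $A$ swept out by a rational curve of lines through a point $p\ne x$, such that $F$ vanishes to order at least $h$ at $p$ on each line, and one of the lines contains $x$.

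In each of the next three lemmas, the objects we want are the zeros of a section of a vector bundle on a smooth parameter space, and the section depends linearly on $F$. By the implicit function theorem, it is enough to find one $F$ and one zero at which the derivative is surjective. Since $d\ge h+1$ in each case, we may prescribe $F$ modulo $\fm_p^{h+1}$ while keeping $F(x)=0$.

\begin{lemma}\label{lines}
If $1\le h\le\dim\cC+1$, there is a nonempty family of dimension $\dim\cC+1-h$ of pairs $(\ell,p)$, where $\ell\subset A$ is a line through $x$ on which $F$ vanishes to order at least $h$ at $p\ne x$.
\end{lemma}

\begin{proof}
Take local coordinates $y,w_1,w_2,\dots$ at $p$ with $\ell=\{w=0\}$, and let $F\equiv y^h+\sum w_ig_i(y)$. The derivative takes values in $\C[y]/(y^h)$. Moving $p$ gives $y^{h-1}$. The space $H^0(N_{\ell/A}(-x))$ has dimension $\dim\cC\ge h-1$ and injects into the fiber at $p$. For suitable $g_i$, its image contains $1,y,\dots,y^{h-2}$.
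\end{proof}

\begin{lemma}\label{planes}
If $A$ contains planes, $h\ge2$, and $\binom{h+1}2\le\lambda+2$, then some plane is an $h$-cone.
\end{lemma}

\begin{proof}
The scheme of planes in $A$ through $x$ is a closed subscheme of the Fano scheme of $\cC$ with the same support. By Section~\ref{sec2}, it is smooth of dimension $\lambda$ at some plane $\Pi$, with tangent space $U=H^0(N_{\Pi/A}\otimes\fm_x)$. Fix $p\in\Pi\setminus\{x\}$. Choose affine coordinates $y,z$ on $\Pi$ centered at $p$, such that $x$ is the point at infinity of the line $y=0$.

The bundle $N_{\Pi/A}$ is a subbundle of a sum of copies of $\cO(1)$. So a section in $U$ that vanishes at $p$ is $y$ times another section in $U$, and the latter is nonzero at $p$ unless it is zero. Hence $U$ has a basis
\[
s_1,\dots,s_{a+b},\ ys_1,\dots,ys_a,\qquad 2a+b=\lambda,
\]
in which $s_1(p),\dots,s_{a+b}(p)$ are independent.

Let $w_i$ be local equations of $\Pi$, and take $F\equiv y^h+z^h+\sum w_ig_i(y,z)$. The derivative at $(\Pi,p)$ takes values in $\C[y,z]/(y,z)^h$. Moving $p$ in $\Pi$ gives $y^{h-1}$ and $z^{h-1}$. Let $J$ be the quotient by these two elements, so that $\dim J\le\lambda$. The $g_i$ define an arbitrary $\cO_{\Pi,p}$-linear map $N_{\Pi/A,p}\to J$. The image of $U$ is therefore spanned by
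\[
\gamma_1,\dots,\gamma_{a+b},\ y\gamma_1,\dots,y\gamma_a,
\]
where we may choose the $\gamma_i\in J$ freely. It remains to find $\lfloor\dim J/2\rfloor$ pairs $\gamma,y\gamma$ that together are linearly independent.

For $h=2$ no pair is needed. For $h\ge3$, multiplication by $y$ on $J$ has Jordan blocks of sizes $h-1,h-1,h-2,\dots,2$. A block of even size splits into pairs. A block of odd size splits into pairs and a block of size three. Finally, two blocks $\alpha_1\mapsto\alpha_2\mapsto\alpha_3$ and $\beta_1\mapsto\beta_2\mapsto\beta_3$ are spanned by the three pairs with $\gamma=\alpha_1,\ \beta_1,\ \alpha_2+\beta_3$. At most one block of size three is left, and it gives one more pair.
\end{proof}

\begin{lemma}\label{lagrangian}
If $A=\LG(n,2n)$, $h\ge3$, and $h^2\le2n-2$, then some quadric cone is an $h$-cone.
\end{lemma}

\begin{proof}
In the standard chart $\Sym^2\C^n$, the lines of $A$ are the affine lines whose direction is a square. Write points as $\sum_{i\le j}z_{ij}\epsilon_i\epsilon_j$, and take $x=\epsilon_1^2$. For small $u\in\C^n$ and $u'\in\langle\epsilon_3,\dots,\epsilon_n\rangle$, the map
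\[
\Phi(s,t)=\epsilon_1^2-(\epsilon_1+u)^2+\bigl(s(\epsilon_1+u)+t(\epsilon_2+u')\bigr)^2
\]
parametrizes a quadric cone with vertex $\Phi(0,0)$ that contains $x=\Phi(1,0)$. Let $J$ be the ring of even polynomials in $s,t$ modulo terms of degree at least $2h$. The cone is an $h$-cone exactly when $F\circ\Phi$ is zero in $J$.

At $u=u'=0$, this holds for
\[
F\equiv(z_{12}^2-4z_{11}z_{22})\,g_0+\sum_{k\ge3}(z_{1k}g_k+z_{2k}g_k'),
\]
where $g_0,g_k,g_k'$ are any polynomials in $z_{11},z_{12},z_{22}$. They pull back to arbitrary elements of $J$. Up to nonzero constants, the derivatives of $F\circ\Phi$ in the coordinates of $u$ and $u'$ are
\[
t^2g_0,\qquad st\,g_0,\qquad\gamma_k=(s^2-1)g_k+st\,g_k',\qquad\gamma_k'=st\,g_k+t^2g_k' ,
\]
for $3\le k\le n$. We have $(s^2-1)\gamma_k'=st\,\gamma_k-t^2g_k'$. So we may choose $\gamma_k$ freely, and then choose $\gamma'_k$ freely in the coset $st\,\gamma_k/(s^2-1)+t^2J$.

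The hypotheses give $n-2\ge h$. For $h$ of the indices, take $\gamma_k=1,s^2,\dots,s^{2h-2}$. These elements and the first $h-1$ of the corresponding $\gamma_k'$ form a basis of $J/t^2J$. The last $\gamma_k'$ can be any element of $t^2J$, and so can both $\gamma_k$ and $\gamma_k'$ for the other $n-2-h$ indices. Taking $g_0=st$ adds the two independent elements $st^3$ and $s^2t^2$ of $t^2J$. Since
\[
1+2(n-2-h)+2\ge(h-1)^2=\dim t^2J,
\]
we can make the derivative surjective.
\end{proof}

\begin{lemma}\label{quadric}
If $A=Q^5$, then there is a $3$-cone.
\end{lemma}

\begin{proof}
By homogeneity, we may regard $x$ as a general point of the general hypersurface $X=\{F=0\}$. For $p\in X$, the lines with contact at least three at $p$ form an intersection $V_p$ of two quadrics in $\P(T_pX)=\P^3$. Let $\Delta\subset X$ be the locus where $V_p$ is not a smooth curve. It is defined locally by one equation, the discriminant.

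The $2$-jets of $F$ at two points can be chosen independently. So for general $F$ there are two points of $X$ at which $V_p$ is smooth, with different $j$-invariants. Hence $\Delta\ne X$. Also $\Delta\ne\emptyset$, since otherwise $j$ would be a nonconstant regular function on $X$. As $X$ has Picard number one, $\Delta$ is an ample divisor.

By Lemma~\ref{lines}, there is a curve of points $p\ne x$ such that the line $\overline{xp}$ belongs to $V_p$. Its closure meets $\Delta$ at a point $p_0$, and $p_0\ne x$ because $x\notin\Delta$. By continuity, $\overline{xp_0}\in V_{p_0}$. An intersection of two quadrics in $\P^3$ that is not a smooth curve is a union of rational curves. Any of them through $\overline{xp_0}$ gives a $3$-cone.
\end{proof}

\begin{theorem}\label{existence}
If $A\ne\P^1$ has Picard number one, then there is an $h(A)$-cone.
\end{theorem}

\begin{proof}
By Lemmas~\ref{planes}, \ref{lagrangian}, and~\ref{quadric}, we only need to treat the case $h(A)=1$, and the Lagrangian Grassmannians with $h(A)=2$. Lemma~\ref{lines} gives a line through $x$ with the required contact at some $p\ne x$. In the first case, the lines with this contact at $p$ form all of $\cC$. In the second, they form a quadric in $\P^{n-1}$ with $n\ge3$, or all of $\P^{n-1}$. Each of these varieties contains a rational curve through every point.
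\end{proof}

We return to Main Setting~\ref{setting}.

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{reduction} and Theorem~\ref{propertyR} give the lower bound.

For the upper bound, fix $i$ and a general point $x\in X$. The restriction $H^0(A,L)\to H^0(A_i,\cO(d_i))$ to the fiber through $x$ is surjective. If $A_i\ne\P^1$, Theorem~\ref{existence} therefore gives an $h(A_i)$-cone through $x$. Since $X$ contains no lines, the cone meets $X$ in a curve, none of whose components is a ruling. Projection from the vertex maps a component through $x$ onto a rational curve, with degree at most $d_i-h(A_i)$.

If $A_i=\P^1$, then $h(A_i)=0$ and $A$ is a $\P^1$-bundle over a rational homogeneous variety. The preimage in $X$ of a rational curve through the image of $x$ has a component through $x$ of gonality at most $d_i$.
\end{proof}

Lemma~\ref{cone} also extends the computations of \cite{SU20} to every homogeneous variety.

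\begin{corollary}
If $A$ is not a projective space, then $\irr(X)=\min d_i$.
\end{corollary}

\begin{proof}
Identify the open cell of $A$ with the unipotent radical $U^-$ of the opposite parabolic. The cosets of the root subgroup $U_{-\alpha_i}$ are open parts of lines of type $i$, and $U^-/U_{-\alpha_i}$ is an affine space. Since $X$ contains no lines, $\irr(X)\le d_i$.

Suppose that $X\dashrightarrow\P^{D-1}$ has degree less than $\min d_i$, and apply Lemma~\ref{cone} to the preimages of general lines. A general fiber spans a line with a single residual point $p$, and $p$ is constant along a general line of $\P^{D-1}$. So $p$ is constant, and $X$ lies in an irreducible cone of lines of $A$ through $p$. This cone is not $X$, so it is $A$. A smooth cone is a linear space.
\end{proof}

\section{Examples}\label{sec5}

We compute $\lambda$ from \eqref{dimlines}. Theorem~\ref{examples} follows from the first three subsections.

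\subsection{Grassmannians}
For $A=G(k,n)$ with $k\le n/2$ and $n\ge3$, we have $\cC=\P^{k-1}\times\P^{n-k-1}$. The lines in the second factor form the largest family, so $\lambda=2n-k-5$. For instance, the covering gonality is $d-2$ in $G(2,5)$ and $d-3$ in $G(3,6)$.

\subsection{Quadrics and orthogonal Grassmannians}
For $Q^n$ with $n\ge4$, we have $\cC=Q^{n-2}$ and $\lambda=2n-7$. The resulting formula also gives the correct value $h=1$ for $Q^3=\LG(2,4)$. For $\OG(k,n)$ with $k\ge2$ and $n\ge2k+3$, we have $\cC=\P^{k-1}\times Q^{n-2k-2}$ and
\[
\lambda=\max(n-6,\ 2n-3k-8).
\]
For a component of $\OG(n,2n)$ with $n\ge4$, we have $\cC=G(2,n)$ and $\lambda=3n-7$.

\subsection{Symplectic Grassmannians}
For $\SG(k,2n)$ with $1<k<n$, the two families of lines in $\cC$ give
\[
\lambda=\max(2n-5,\ 4n-3k-3).
\]
For $k=n$ there are no planes, and the covering gonality is $d-\lfloor\sqrt{2n-2}\rfloor$.

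\subsection{Exceptional varieties}
For $F_4/P_3$, $F_4/P_4$, $E_6/P_1$, and $E_7/P_7$, the values of $\lambda$ are $6$, $13$, $15$, and $25$. The covering gonalities are $d-3$, $d-5$, $d-5$, and $d-6$.

\subsection{Flag varieties and products}
For $A=F(k_1,\dots,k_\rho;n)$, put $k_0=0$ and $k_{\rho+1}=n$. The fibers $A_i$ are Grassmannians, and
\[
\cg(X)=\min_i\Bigl(d_i-h\bigl(G(k_i-k_{i-1},\,k_{i+1}-k_{i-1})\bigr)\Bigr).
\]
For a product of varieties of Picard number one, the $A_i$ are the factors. For the full flag variety of any semisimple group, every $A_i$ is a line, and $\cg(X)=\irr(X)=\min d_i$.

\end{document}
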